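# An elementary proof of the Chardin–Fall–Nagel regularity bounds for modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the bounds of Chardin, Fall and Nagel for the Castelnuovo–Mumford regularity of a graded module over a Cohen–Macaulay standard graded algebra. One induction on the rows and columns of a presentation matrix replaces the Buchsbaum–Rim complexes, the spectral sequences and the Chern class computation of the original argument.

## 1. Introduction

Regularity controls the degrees that occur in a reverse lexicographic Gröbner basis in generic coordinates [BS], so it is useful to bound it from a presentation. For an ideal generated in degrees at most $B$ in $p\geq 2$ variables, the bound $(2B)^{2^{p-2}}$ comes from work of Galligo [Ga] and Giusti [Giu] in characteristic zero. Caviglia and Sbarra [CS] obtained it over every field. Doubly exponential growth does occur [MM].

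Modules were treated by Brodmann and Götsch [BG] and by Chardin, Fall and Nagel [CFN]. Caviglia and De Stefani [CD] later refined the bounds for ideals, using [CFN] in dimension at most one. Over polynomial rings, cone decompositions give bounds of a different form [Li], [Na]. To our knowledge, the main theorem of [CFN] has had only its original proof.

That proof bounds the regularity in dimension at most one by applying two spectral sequences to a Buchsbaum–Rim complex that need not be exact. It bounds the multiplicity separately, using the exactness of another such complex and a Chern class formula. It then passes to higher dimension by a recursion on hyperplane sections.

The proof given here has two steps. The first is a single induction, governed by Pascal's rule, which compares killing a generator with adding a general relation. It bounds the multiplicity, and it also produces a Cohen–Macaulay quotient ring of small regularity over which the module is defined. This reduces part (i) below to the easy part (i)′. The comparison is the one underlying Gaeta's theorem in liaison theory ([KMMNP, 3.6], [Ha, 4.1]), although no result on liaison or on determinantal rings is assumed. The second step is a short version of the Caviglia–Sbarra recursion. Together they give the full statement.

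**Theorem** ([CFN, Theorem 3.5]). *Let $R$ be a Cohen–Macaulay standard graded algebra over an artinian local ring. Let $M\neq0$ be a graded $R$-module with $n$ generators of degrees between $0$ and $B-1$, and with relations generated in degrees at most $B$. Put $\delta=\dim M$ and $c=\dim R-\delta$.*

(i) *If $\delta\le1$ and $c>0$, then $\operatorname{reg}M\le \operatorname{reg}R+(\dim R+n-1)B-\dim R$.*

(i)′ *If $\delta\le1$ and $c=0$, then $\operatorname{reg}M\le\operatorname{reg}R+B-1$.*

(ii) *If $\delta\ge2$ and $c>0$, then*
$$\operatorname{reg}M\le\left[\deg (R)\,\big(\operatorname{reg}R+(c+n)B-c\big)\binom{c+n-1}{c}B^c\right]^{2^{\delta-2}}.$$

(ii)′ *If $\delta\ge2$ and $c=0$, then $\operatorname{reg}M\le\big[n\deg (R)\,(\operatorname{reg}R+B)\big]^{2^{\delta-2}}$.*

Part (i)′ is Proposition 2.1, part (i) is Corollary 2.4, and the other two parts are contained in Theorem 3.2.

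## 2. Bounds in dimension at most one

Let $R$ be standard graded over an artinian local ring $(R_0,\mathfrak n)$. Put $\mathfrak m=R_{>0}$, $d=\dim R$ and $r=\operatorname{reg}R$. All modules are graded and finitely generated, and $\lambda$ denotes length. The flat extension $R_0\to R_0[z]_{\mathfrak nR_0[z]}$ changes none of the invariants involved, so we assume that $R_0/\mathfrak n$ is infinite. A finite $R_0$-module is then never a finite union of proper submodules.

Set $a_i(X)=\sup\{\mu\mid H^i_{\mathfrak m}(X)_\mu\ne0\}$, so that $\operatorname{reg}X=\max_i\{a_i(X)+i\}$. The zero module has depth $\infty$, and its dimension and regularity are $-\infty$. Write $H_X(t)=\sum_\mu\lambda(X_\mu)t^\mu$. For an integer $s\geq\max\{0,\dim X\}$, let $\deg_sX$ be the value at $t=1$ of the Laurent polynomial $(1-t)^sH_X(t)$. This number is non-negative and additive in exact sequences. For $s=\dim X$ it is the multiplicity $\deg X$, and for $s=0$ it is the length.

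We use the following textbook facts (see [BSh, Chapter 15], [BH, 1.2] and [E, Chapter 20]).

**(F1)** If $0\to X\to Y\to Z\to0$ is exact, then
$$\begin{aligned}
\operatorname{reg}X&\le\max\{\operatorname{reg}Y,\operatorname{reg}Z+1\},&\operatorname{depth}X&\ge\min\{\operatorname{depth}Y,\operatorname{depth}Z+1\},\\
\operatorname{reg}Z&\le\max\{\operatorname{reg}Y,\operatorname{reg}X-1\},&\operatorname{depth}Z&\ge\min\{\operatorname{depth}Y,\operatorname{depth}X-1\}.
\end{aligned}$$

**(F2)** $X$ is generated in degrees at most $\operatorname{reg}X$, and $\dim R/\mathfrak p\ge\operatorname{depth}X$ for all $\mathfrak p\in\operatorname{Ass}X$.

**(F3)** If $l\in R_1$ and $0:_Xl$ has finite length, then $\operatorname{reg}X=\max\{a_0(X),\operatorname{reg}(X/lX)\}$.

**(F4)** Given a presentation of $X$ on $i$ generators, the ideal $\operatorname{Fitt}(X)$ of $i\times i$ minors depends only on $X$ and commutes with localization. It annihilates $X$, its zero set is the support of $X$, and it equals $\operatorname{ann}X$ when $X$ is cyclic.

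From now on $M=G/N\ne0$, where $G$ is free with basis $e_1,\dots,e_n$, each $\deg e_i$ lies between $0$ and $B-1$, and $N$ is generated in degrees at most $B$. We say that $M$ has *type $(n,B)$*. The type is preserved on passing to $M/JM$ over $R/J$ for a proper homogeneous ideal $J$. Fix a map $\varphi:F\to G$ with image $N$, where $F$ is free and generated in degrees at most $B$.

We first state the bound over rings of small dimension.

**Proposition 2.1.** *If $d\le1$, then $\operatorname{reg}M\le r+B-1$.*

The next result reduces higher-dimensional rings to this case, and it supplies the multiplicity bound needed in Section 3.

**Theorem 2.2.** *Assume that $R$ is Cohen–Macaulay, and let $c=d-\dim M$.*

(i) *For each $0\le k\le c$, there is a homogeneous ideal $J\subseteq\operatorname{ann}M$ such that $R/J$ is Cohen–Macaulay of dimension $d-k$ and*
$$\operatorname{reg}(R/J)\le r+(n+k-1)B-k.$$

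(ii) *If $c>0$, then $\deg M\le\deg(R)\binom{c+n-1}{c}B^c$.*

The proof rests on the following lemma. Its second sequence is a form of the elementary biliaison in [Ha, 4.1], and sequences like the first appear in [KMNP]. Biliaison has also been used to compute regularities of pfaffian ideals recursively [DG].

**Lemma 2.3.** *Let $C$ be a module and $A=R/\operatorname{Fitt}(C)$. There is a module $L$ with the following property. Whenever $w\in C_\mu$ generates $C_{\mathfrak p}$ for all $\mathfrak p\in\operatorname{Ass}A$, there are exact sequences*
$$0\to A[-\mu]\to C\to C/Rw\to0,\qquad 0\to L[-\mu]\to A\to R/\operatorname{Fitt}(C/Rw)\to0 .$$

*Proof of Lemma 2.3.* Write $C$ as the quotient of a free module of rank $i\geq1$ by homogeneous columns $v_1,\dots,v_m$. For any $i-1$ of these columns, the linear form
$$x\mapsto\det(v_{h_1},\dots,v_{h_{i-1}},x)$$
sends every $v_h$ into $\operatorname{Fitt}(C)$. It therefore induces a homogeneous map $C\to A$. Let $L\subseteq\operatorname{Hom}_R(C,A)$ be the submodule generated by these maps. Adjoining a lift of $w$ to the columns gives a presentation of $C/Rw$, so
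$$\operatorname{Fitt}(C/Rw)/\operatorname{Fitt}(C)=\{f(w)\mid f\in L\}.$$

It remains to show that the maps $A\to C$, $1\mapsto w$, and $L\to A$, $f\mapsto f(w)$, are injective. An ideal of $A$ is zero if it vanishes at every $\mathfrak p\in\operatorname{Ass}A$. At such a prime $C_{\mathfrak p}=R_{\mathfrak p}w$, so the first map becomes an isomorphism by (F4). Hence its kernel is zero. If $f(w)=0$, then the ideal $f(C)$ vanishes at every such prime, so $f=0$. ∎

*Proof of Proposition 2.1.* Since $H^2_{\mathfrak m}$ vanishes on all modules, $H^1_{\mathfrak m}(M)$ is a quotient of $H^1_{\mathfrak m}(G)$, and $H^1_{\mathfrak m}(N)$ is a quotient of $H^1_{\mathfrak m}(F)$. Together with the exact sequence $H^0_{\mathfrak m}(G)\to H^0_{\mathfrak m}(M)\to H^1_{\mathfrak m}(N)$, this gives
$$\operatorname{reg}M\le\max\{\operatorname{reg}G,\ a_1(F)\}\le r+B-1.\qquad∎$$

*Proof of Theorem 2.2.* We choose relations $u_1,u_2,\dots$ in the degree $B$ component $N_B$, one at a time. For $0\le i\le n$ and $j\ge0$, put
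$$P_{i,j}=G/\langle e_{i+1},\dots,e_n,u_1,\dots,u_j\rangle,\qquad A_{i,j}=R/\operatorname{Fitt}(P_{i,j}).$$
Thus $P_{i,j}$ has $i$ generators and $j$ relations, and it has the same support as $A_{i,j}$. We claim that the $u_j$ can be chosen so that the following hold whenever $k:=j-i+1$ satisfies $0\le k\le c$:

(a) $\dim A_{i,j}\le d-k\le\operatorname{depth}A_{i,j}$;

(b) $\operatorname{reg}A_{i,j}\le r+jB-k$;

(c) if $k>0$, then $\deg_{d-k}P_{i,j}\le\deg(R)\binom jkB^k$.

The claim proves the theorem. Indeed, $M$ is a quotient of $P_{n,n+k-1}$, so $J=\operatorname{Fitt}(P_{n,n+k-1})$ satisfies (i), and (c) with $k=c$ gives (ii).

If $i=0$, then $P_{i,j}=A_{i,j}=0$. If $k=0$, there are fewer relations than generators, so $A_{i,j}=R$. The claim holds in both cases, and these cover $j=0$.

Now let $j\ge1$, and assume that $u_1,\dots,u_{j-1}$ have been chosen. For each $i\ge1$ with $1\le k\le c$, write $C=P_{i,j-1}$ and $A=A_{i,j-1}$. Then
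$$C/Re_i=P_{i-1,j-1},\qquad C/Ru_j=P_{i,j}.$$
The induction hypothesis applies to $(i,j-1)$ with index $k-1$, and to $(i-1,j-1)$ with index $k$.

*Choice of $u_j$.* Let $\mathfrak p\in\operatorname{Ass}A$. By (a) and (F2), $\dim R/\mathfrak p=d-k+1$. This exceeds the dimensions of both $C/Re_i$ and $M$, so $e_i$ generates $C_{\mathfrak p}$ and $N_{\mathfrak p}=G_{\mathfrak p}$. Moreover $\mathfrak p\not\supseteq\mathfrak m$ and $N_{\ge B}=RN_B$, so $N_B$ generates $G_{\mathfrak p}$.

Hence the vector space $C_{\mathfrak p}/\mathfrak pC_{\mathfrak p}$ is one-dimensional and is spanned by the image of $N_B$. The elements of $N_B$ with zero image form a proper $R_0$-submodule. There are finitely many pairs $(i,\mathfrak p)$, and we choose $u_j$ outside all the corresponding submodules. By Nakayama's lemma, $u_j$ generates each $C_{\mathfrak p}$.

In particular, $P_{i,j}$ vanishes at every minimal prime of $A$, so $\dim A_{i,j}\le d-k$. Also, Lemma 2.3 applies to both $e_i$ and $u_j$. Put $\varepsilon=B-\deg e_i$, so that $1\le\varepsilon\le B$.

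*Depth and regularity.* With $I=L[-\deg e_i]$, the lemma gives exact sequences
$$0\to I\to A\to A_{i-1,j-1}\to0,\qquad 0\to I[-\varepsilon]\to A\to A_{i,j}\to0.$$
Let $s=r+(j-1)B-k+1$. By induction, $\operatorname{reg}A\le s$ and $\operatorname{reg}A_{i-1,j-1}\le s-1$, and the depths of these rings are at least $d-k+1$ and $d-k$ respectively. By (F1), the first sequence gives $\operatorname{depth}I\ge d-k+1$ and $\operatorname{reg}I\le s$. The second then gives
$$\operatorname{depth}A_{i,j}\ge d-k,\qquad\operatorname{reg}A_{i,j}\le s+\varepsilon-1\le r+jB-k.$$
This proves (a) and (b).

*Multiplicity.* The first sequence of the lemma, applied to $e_i$ and to $u_j$, gives
$$H_{P_{i,j}}(t)=H_{P_{i-1,j-1}}(t)+t^{\deg e_i}(1-t^\varepsilon)H_A(t).$$
Multiplying by $(1-t)^{d-k}$ and setting $t=1$, we obtain
$$\deg_{d-k}P_{i,j}=\deg_{d-k}P_{i-1,j-1}+\varepsilon\deg_{d-k+1}A.$$
We have $\deg_{d-k+1}A\le\deg(R)\binom{j-1}{k-1}B^{k-1}$. For $k=1$ this holds because $A=R$, and for $k>1$ it follows from (c) for $C$, because a shift of $A$ embeds in $C$. Now (c) follows from $\binom{j-1}{k}+\binom{j-1}{k-1}=\binom jk$. ∎

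**Corollary 2.4.** *If $R$ is Cohen–Macaulay, $d\ge1$ and $\dim M\le1$, then*
$$\operatorname{reg}M\le r+(d+n-1)B-d.$$

*Proof.* Take $J$ as in Theorem 2.2 (i) with $k=d-1$. Then $M$ has type $(n,B)$ over the one-dimensional ring $R/J$. By Proposition 2.1,
$$\operatorname{reg}M\le\big(r+(n+d-2)B-(d-1)\big)+B-1=r+(d+n-1)B-d.\qquad∎$$

## 3. Bounds in arbitrary dimension

We keep the notation of Section 2 and put $W=H^0_{\mathfrak m}(M)$. For ideals, the estimates in the next lemma come from the proof of [CS, Theorem 2.4], where (iii) is deduced from the Bayer–Stillman criterion. Module versions are in [CFN, 3.1 and 3.2]. We give a direct proof.

**Lemma 3.1.** *Let $l\in R_1$ be a nonzerodivisor on $R$ such that $K=0:_Ml$ has finite length. Denote reduction modulo $l$ by a bar. Then:*

(i) *$\lambda(K)=\lambda(\overline W)$, and the natural map $\overline W\to H^0_{\mathfrak m}(\overline M)$ is injective;*

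(ii) *$\lambda(W)\le(\operatorname{reg}M+1)\,\lambda(K)$;*

(iii) *$\operatorname{reg}M\le s+\lambda(K)$ for every integer $s\ge\max\{\operatorname{reg}\overline M,\ r+B-1\}$.*

*Proof.* (i) The modules $K$ and $\overline W$ are the kernel and cokernel of $l$ on the finite length module $W$, so their lengths agree. If $lx\in W$, then a power of $\mathfrak m$ multiplies $x$ into $K\subseteq W$, so $x\in W$. Thus $W\cap lM=lW$.

(ii) The module $W$ lives in degrees $0,\dots,\operatorname{reg}M$, so it is killed by $l^{\operatorname{reg}M+1}$. Each $l^hW/l^{h+1}W$ is a quotient of $\overline W$, and (i) applies.

(iii) By (F3), $\operatorname{reg}\overline R=r$, so $\operatorname{reg}\overline F\le s+1$ and $\operatorname{reg}\overline G\le s$. Applying (F1) twice to
$$0\to Z\to\overline F\xrightarrow{\ \overline\varphi\ }\overline G\to\overline M\to0,\qquad Z=\ker\overline\varphi,$$
gives $\operatorname{reg}Z\le s+2$. There is a surjection $Z\to K[-1]$: if $\varphi(z)=lg$, send $\overline z$ to the class of $g$ in $M$. It is well defined because $l$ is a nonzerodivisor on $G$. By (F2), $K$ is therefore generated in degrees at most $s+1$.

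Consequently, if $K_\mu=0$ for some $\mu>s$, then $K$ vanishes in all higher degrees. Since $K$ contains the top component of $W$, we have $K_\mu\ne0$ whenever $s<\mu\le a_0(M)$. Hence $a_0(M)\le s+\lambda(K)$, and (F3) completes the proof. ∎

Assume now that $R$ is Cohen–Macaulay, and let $\delta=\dim M$ and $c=d-\delta$. Define
$$(\rho,D)=\begin{cases}\Big(r+(c+n)B-c,\ \ \deg(R)\binom{c+n-1}{c}B^c\Big)&\text{if }c>0,\\[4pt]\big(r+B,\ \ n\deg(R)\big)&\text{if }c=0.\end{cases}$$
Set $x_1=\rho$ and $x_h=(\rho D)^{2^{h-2}}$ for $h\ge2$. Then $1\le r+B\le x_1\le x_2\le\cdots$. For $\delta\ge2$, the number $x_\delta$ is the bound in part (ii) or (ii)′ of the Theorem. We bound the length of $W$ along with the regularity, since this is what makes the induction close.

**Theorem 3.2.** *If $\delta\ge1$, then $\operatorname{reg}M<x_\delta$ and $\lambda(W)\le x_{\delta+1}-x_\delta$.*

*Proof.* Choose $l\in R_1$ outside the associated primes of $R$ and outside the non-maximal associated primes of $M$. Then Lemma 3.1 applies. The ring $\overline R$ is Cohen–Macaulay of dimension $d-1$, with the same regularity and multiplicity as $R$. The $\overline R$-module $\overline M$ has type $(n,B)$ and dimension $\delta-1$. So $c$, $\rho$ and $D$ are the same for $\overline M$ as for $M$. We argue by induction on $\delta$.

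Let $\delta=1$, so that $d=c+1$. Proposition 2.1 (if $c=0$) or Corollary 2.4 (if $c>0$) gives $\operatorname{reg}M\le\rho-1$. We also have $\lambda(\overline M)\le D$. For $c>0$ this is Theorem 2.2 (ii), and for $c=0$ it holds because $\lambda(\overline G)=n\deg(R)$. The injection $\overline W\to\overline M$ is not onto, since otherwise $M=W$ by Nakayama's lemma. Hence $\lambda(K)\le D-1$, and Lemma 3.1 (ii) gives
$$\lambda(W)\le\rho(D-1)=x_2-x_1.$$

Let $\delta\ge2$. The induction hypothesis for $\overline M$ and Lemma 3.1 (i) give
$$\operatorname{reg}\overline M\le x_{\delta-1}-1,\qquad\lambda(K)\le x_\delta-x_{\delta-1}.$$
Lemma 3.1 (iii) with $s=x_{\delta-1}-1$ yields $\operatorname{reg}M\le x_\delta-1$. By Lemma 3.1 (ii),
$$\lambda(W)\le x_\delta(x_\delta-x_{\delta-1})\le x_\delta^2-x_\delta=x_{\delta+1}-x_\delta.\qquad∎$$

**Example 3.3.** Let $M=R/\mathfrak a$, with its generator in degree zero. Then $P_{1,j}=A_{1,j}=R/(u_1,\dots,u_j)$, and the proof of Theorem 2.2 is the familiar choice of a regular sequence of $c$ forms of degree $B$ in $\mathfrak a$. For $n>1$, the rings $A_{n,j}$ take the place of these complete intersections. That such determinantal rings are Cohen–Macaulay is classical [EN]; here it comes out of the induction.

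**Remark 3.4.** Over a polynomial ring, Corollary 2.4 with $B=1$ says that a linearly presented module of dimension at most one, with $n$ generators of degree zero, has regularity at most $n-1$. This is the result from [CFN] on which [CD, Theorem 2.1] depends.

**Remark 3.5.** Besides the Theorem, [CFN] contains estimates for symmetric powers, and estimates in dimension at most one over rings that need not be Cohen–Macaulay. Those additional results are not reproved here.

## References

Statement numbers in [CFN], [CS], [CD] and [Ha] refer to the arXiv versions.

[BS] D. Bayer, M. Stillman, *A criterion for detecting m-regularity*, Invent. Math. **87** (1987), 1–11.

[BG] M. Brodmann, T. Götsch, *Bounds for the Castelnuovo–Mumford regularity*, J. Commut. Algebra **1** (2009), 197–225.

[BSh] M. Brodmann, R. Y. Sharp, *Local Cohomology*, first edition, Cambridge University Press, 1998.

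[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[CD] G. Caviglia, A. De Stefani, *Linearly presented modules and bounds on the Castelnuovo–Mumford regularity of ideals*, arXiv:2104.13129.

[CS] G. Caviglia, E. Sbarra, *Characteristic-free bounds for the Castelnuovo–Mumford regularity*, Compositio Math. **141** (2005), 1365–1373; arXiv:math/0310122.

[CFN] M. Chardin, A. L. Fall, U. Nagel, *Bounds for the Castelnuovo–Mumford regularity of modules*, Math. Z. **258** (2008), 69–80; arXiv:math/0609018.

[DG] E. De Negri, E. Gorla, *Invariants of ideals generated by pfaffians*, arXiv:1303.6874.

[EN] J. A. Eagon, D. G. Northcott, *Ideals defined by matrices and a certain complex associated with them*, Proc. Roy. Soc. London Ser. A **269** (1962), 188–204.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Mathematics **150**, Springer, 1995.

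[Ga] A. Galligo, *Théorème de division et stabilité en géométrie analytique locale*, Ann. Inst. Fourier **29** (1979), 107–184.

[Giu] M. Giusti, *Some effectivity problems in polynomial ideal theory*, EUROSAM 84, Lecture Notes in Comput. Sci. **174** (1984), 159–171.

[Ha] R. Hartshorne, *Generalized divisors and biliaison*, Illinois J. Math. **51** (2007), 83–98; arXiv:math/0301162.

[KMMNP] J. O. Kleppe, J. Migliore, R. Miró-Roig, U. Nagel, C. Peterson, *Gorenstein liaison, complete intersection liaison invariants and unobstructedness*, Mem. Amer. Math. Soc. **154** (2001), no. 732.

[KMNP] M. Kreuzer, J. Migliore, U. Nagel, C. Peterson, *Determinantal schemes and Buchsbaum–Rim sheaves*, arXiv:alg-geom/9708021.

[Li] Y. Liang, *Degree bounds for Gröbner bases of modules*, arXiv:1905.07517.

[MM] E. Mayr, A. Meyer, *The complexity of the word problems for commutative semigroups and polynomial ideals*, Adv. Math. **46** (1982), 305–329.

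[Na] U. Nagel, *Macaulay constants and vanishing of cohomology*, arXiv:2602.16619.
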